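# Matching Sparsely Correlated Vectors: A Sharp Computational Phase Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the matching of two sets of $n$ Gaussian vectors in $\mathbb R^d$ when paired vectors have correlation $\rho$ on an unknown set of $s$ coordinates and are independent elsewhere. Ding and Li (2022) asked for the computational phase transition of this problem. We locate it at
$$s_*=\rho^{-1}\sqrt{d\log(1/\rho^2)}$$
whenever $n^{-2/3}\le\rho^2\le(\log n)^{-\omega(1)}$ and $\log d\asymp\log n$. Above $s_*$, one entrywise thresholding of the Gram matrix recovers the informative coordinates, and then the matching, exactly. Below $s_*$, polynomials of degree $\rho^{-\Omega(1)}$ have vanishing correlation with both, although exhaustive search succeeds down to $s\approx4\rho^{-2}\log n$. For weaker correlations, down to $\rho^2=n^{-1+\varepsilon}$, we determine the transition within a constant factor. For stronger ones we determine its exponent. The algorithm adapts generalized covariance thresholding from sparse PCA. The main technical tool is a switching expansion, which gives sharp low-degree estimation bounds under a uniform permutation prior.

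## 1 Introduction

Record linkage, de-anonymization and the integration of single-cell data share a basic task. Two tables describe the same individuals in different orders, and the correspondence must be inferred from the measurements. Often only a few of the measured features carry information about the correspondence, and it is not known which.

The standard theoretical model is Gaussian database alignment [4], in which all features are informative. We consider its sparse version. We observe $X,Y\in\mathbb R^{n\times d}$ with standard Gaussian entries. For an unknown permutation $\pi$ and an unknown set $S\subset[d]$ of size $s$,
$$\mathbb E\,[X_{ia}Y_{\pi(i)a}]=\rho\,\mathbf 1\{a\in S\},\tag{1.1}$$
and the pairs $(X_{ia},Y_{\pi(i)a})$ are jointly Gaussian and mutually independent.

Either unknown makes the other easy to find. Given $S$, linear assignment recovers $\pi$ once $\rho^2s$ exceeds roughly $4\log n$. Given $\pi$, sample correlations recover $S$ once $\rho^2n\gg\log d$. With neither, the natural statistic is the Gram matrix $G=XY^\top/\sqrt d$. Its entries have variance close to one, and the $n$ entries $G_{i\pi(i)}$ have mean
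$$\mu:=\rho s/\sqrt d.$$
The largest false entry in a row is about $\sqrt{2\log n}$, so matching rows by their inner products requires $\mu^2\ge(2-o(1))\log n$.

Ding and Li [8, Section 1.3] posed the following problem: determine the computational phase transition for matching vectors that are correlated on a small unknown set of coordinates, in terms of $n$, $d$, $\rho$ and $s$.

Our approach comes from sparse PCA. Feldman, Misiakiewicz and Romanov [11] study a $p\times p$ sample covariance matrix in which order $p$ entries are shifted by an amount comparable to the noise. They show that an entrywise kernel amplifies such a shift through its higher Hermite coefficients, and they optimize the kernel by the Cauchy–Schwarz inequality. A permutation also occupies $n$ entries of an $n\times n$ matrix, so the same idea applies to $G$. For a kernel $f$, consider the coordinate statistic
$$\sum_{i,j}f(G_{ij})X_{ia}Y_{ja}.$$
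Suppose $f$ has unit norm under the Gaussian measure and Hermite coefficients $c_k$. Heuristically, this statistic has standard deviation $n$, and for $a\in S$ its mean is
$$n\rho\sum_{k\ge0}\frac{c_k\mu^k}{\sqrt{k!}}\le n\rho\,e^{\mu^2/2},\tag{1.2}$$
with equality for $f(x)\propto e^{\mu x}$. This suggests that $S$ becomes visible at $\mu^2=\log(1/\rho^2)$, even though the individual rows of $G$ do not yet reveal their partners. We prove that it does, and that no low-degree polynomial does better.

### 1.1 Summary of Contributions

1. We give a thresholding algorithm that needs no knowledge of $s$ or $\rho$ and runs in time $O(dn^2\log n+n^3)$. It recovers $S$ and $\pi$ exactly under the condition suggested by (1.2), provided $\rho^2\ge n^{-2/3}$. We also obtain an explicit boundary for smaller $\rho$ (Theorem 2.1).

2. We prove a matching lower bound for low-degree estimation of both $\pi$ and $S$ (Theorem 2.2). It is non-asymptotic and holds for a uniformly random permutation.

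3. We show that for $\rho\to0$ and $\rho^2n\gg\log^2n$, not knowing $S$ has no first-order effect on the statistical threshold (Theorem 2.5).

For $\rho^2=n^{-\theta}$ with $0<\theta\le2/3$, and $s=o(d)$, these results give the following phases, up to factors $1+o(1)$ at the boundaries.

| Number of informative coordinates | Exact matching |
|---|---|
| $s<4\rho^{-2}\log n$ | impossible |
| $4\rho^{-2}\log n<s<\rho^{-1}\sqrt{\theta d\log n}$ | possible, but polynomials of degree $n^{\Omega(1)}$ fail |
| $s>\rho^{-1}\sqrt{\theta d\log n}$ | achieved by thresholding |

The lower bounds concern polynomial statistics. They are the usual evidence for average-case hardness [16, 19], and they do not rule out all efficient algorithms. Remark 2.1 describes the ranges of $\rho$ in which our bounds do not meet.

Section 2 states the results and Section 3 the main technical theorem. Section 4 and Appendix A contain the proofs.

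### 1.2 Related Work

Dai, Cullina and Kiyavash [4, 5] and Kunisky and Niles-Weed [15] determined recovery thresholds when the joint law of a matched pair is known. Chen, Jiang, Ma, Nolan and Zhu [3] studied matching with low-rank signals, motivated by single-cell data. We are not aware of an earlier answer to the question of Ding and Li.

Another line of work takes the relation between paired vectors to be an unknown linear map. Niu, Schramm and Xu [18] solved Procrustes matching above a constant correlation by counting trees. Huang, Jiao, Li and Li [13] obtained polynomial-time matching in geometric models at every fixed correlation. Li [17] and Gong, Wu and Xu [12] studied detection. Our signal is instead sparse in a known basis, and the correlation may be polynomially small.

Covariance thresholding was proposed by Krauthgamer, Nadler and Vilenchik [14], analyzed by Deshpande and Montanari [6], and extended to general kernels in [11]. We take from [11] the amplification by an entrywise kernel and the optimization (1.2). Maximizing a normalized statistic over thresholding levels is the idea of higher criticism [9].

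Schramm and Wein [19] bounded low-degree estimation by joint cumulants. Even, Giraud and Verzelen [10] extended that method to permutation priors. Sohn and Wein [20] obtained sharp thresholds for product priors, using dual certificates that depend on the latent variables. We follow their strategy. The new difficulty is that a permutation has no independent components and leaves no row unmatched.

### 1.3 Model and Notations

Throughout, $0<\rho<1$, logarithms are natural, and $\ell:=\log(nd)$. Asymptotic statements assume
$$n\to\infty,\qquad \log d\asymp\log n,\qquad s=o(d).\tag{1.3}$$
Positive results hold for every fixed $\pi$ and every fixed $S$ of size $s$.

For lower bounds, $\pi$ is uniform and the indicators $\sigma_a:=\mathbf 1\{a\in S\}$ are independent Bernoulli variables with mean $p:=s/d$. In the regimes of our positive results $s\to\infty$, so $|S|=(1+o(1))s$ with high probability and those results apply under this prior too.

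For a random variable $\xi$, define
$$\operatorname{Corr}_{\le D}(\xi):=\sup_{\deg\psi\le D}\frac{\mathbb E[\xi\,\psi(X,Y)]}{\sqrt{\mathbb E\xi^2\cdot\mathbb E\psi(X,Y)^2}}.$$
The least mean squared error of a degree-$D$ estimator of $\xi$ is $(1-\operatorname{Corr}_{\le D}^2)\,\mathbb E\xi^2$. We write $x_a,y_a\in\mathbb R^n$ for the $a$-th columns of $X,Y$. The letter $C$ denotes an absolute constant that may change from line to line.

### 1.4 Matching with Known Support

When $S$ is known, the maximum likelihood estimator is the linear assignment
$$\hat\pi_S:=\arg\max_{\pi'}\sum_{i=1}^n\sum_{a\in S}X_{ia}Y_{\pi'(i)a}.$$

**Theorem 1.1** ([4, Theorems 1 and 2]). *If $s\log\frac1{1-\rho^2}-4\log n\to\infty$, then $\mathbb P(\hat\pi_S=\pi)\to1$. If $s\to\infty$ and $s\log\frac1{1-\rho^2}\le(4-\varepsilon)\log n$ for a fixed $\varepsilon>0$, then every estimator, even one that knows $S$, recovers a uniform $\pi$ with probability tending to zero.*

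## 2 Results

Section 2.1 treats the algorithm and Section 2.2 the lower bounds. Section 2.3 combines them and compares them with the statistical limit.

### 2.1 Thresholding the Gram Matrix

For each coordinate $a$, let $G^{(a)}:=G-x_ay_a^\top/\sqrt d$ be the Gram matrix with that coordinate left out. Let $K^{(a,m)}$ be the $0/1$ matrix marking its $m$ largest entries. The algorithm computes
$$\hat S:=\Big\{a\in[d]:\ \max_{1\le m\le n^2}\frac{x_a^\top K^{(a,m)}y_a}{\sqrt m}\ge8\ell\Big\}\tag{2.1}$$
and returns $\hat\pi:=\hat\pi_{\hat S}$. One sort per coordinate and one linear assignment suffice, which gives the stated running time.

Define
$$b_*(\theta):=\begin{cases}\theta,&0\le\theta\le2/3,\\[2pt] 2\big(\sqrt{2-\theta}-\sqrt{1-\theta}\big)^2,&2/3<\theta\le1.\end{cases}$$
This function is continuous and increasing, with $b_*(1)=2$.

**Theorem 2.1.** *Assume (1.3) and fix $\varepsilon\in(0,1)$. Put $L:=\log(\rho^{-2}\log^2n)$ and $\theta:=L/\log n$. If*
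$$\theta\le1-\varepsilon,\qquad \mu^2\ge(1+\varepsilon)\,b_*(\theta)\log n,$$
*then $\hat S=S$ and $\hat\pi=\pi$ with probability tending to one.*

For $\theta\le2/3$ the condition reads $\mu^2\ge(1+\varepsilon)L$. Hard thresholding near $2\mu$ then attains the exponent of the optimal kernel in (1.2). For larger $\theta$, too few true pairs survive at that level and a lower threshold is used.

### 2.2 Low-Degree Lower Bounds

**Theorem 2.2.** *There are absolute constants $c,C>0$ with the following property. Let*
$$\delta:=\max\Big\{(1+\mu)\rho\,e^{\mu^2/2},\ \frac{e^{3\mu^2/2}}n\Big\}.$$
*For all $n,d$, all $p,\rho\in(0,1)$ and all integers $D\ge2$ with $D^{10}\delta\le c$,*
$$\operatorname{Corr}^2_{\le D}\big(\mathbf 1\{\pi(1)=1\}\big)\le\frac{Ce^{\mu^2}}n\le Cn^{-1/3},\qquad \operatorname{Corr}^2_{\le D}(\sigma_1-p)\le\frac{Cp}{1-p}.$$

By symmetry the bounds hold for every entry of the permutation matrix and for every coordinate. The first term of $\delta$ is the signal-to-noise ratio in (1.2), up to the factor $1+\mu$.

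Theorem 2.2 requires small $\rho$. For arbitrary $\rho$ we have a coarser bound, which concerns detection. Let $\mathbb Q$ be the law under which $X$ and $Y$ are independent standard Gaussian matrices.

**Theorem 2.3.** *Fix $\varepsilon>0$ and let $d\to\infty$. If $s\le d^{(1-\varepsilon)/2}$ and $D\le\frac\varepsilon{10}\log d\cdot\log\log d$, then, uniformly in $n$ and $\rho$,*
$$\sup_{\deg\psi\le D}\frac{\mathbb E\,\psi}{\sqrt{\mathbb E_{\mathbb Q}\psi^2}}=1+o(1).$$

### 2.3 Phase Transitions and Statistical Limits

**Corollary 2.4.** *Assume (1.3), $\rho^2\ge n^{-2/3}$ and $\log(1/\rho)/\log\log n\to\infty$. Let $s_*:=\rho^{-1}\sqrt{d\log(1/\rho^2)}$ and fix $\varepsilon\in(0,1)$.*

1. *If $s\ge(1+\varepsilon)s_*$, the algorithm (2.1) recovers $S$ and $\pi$ with probability tending to one.*
2. *If $s\le(1-\varepsilon)s_*$, both correlations in Theorem 2.2 tend to zero for $D\le\rho^{-\varepsilon/11}$. This degree exceeds every power of $\log n$.*

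The next result shows that the failure below $s_*$ is computational.

**Theorem 2.5.** *Assume (1.3) and $\rho^2n/\log^2n\to\infty$. Suppose either that $\rho^2s\ge21\log n$, or that $\rho\to0$ and $\rho^2s\ge(4+\varepsilon)\log n$ for a fixed $\varepsilon>0$. Then an estimator that knows $\rho$ and runs in time $d^{O(\rho^{-2}\log n)}$ recovers $S$ and $\pi$ with probability tending to one.*

By Theorem 1.1, the constant $4$ is optimal.

**Remark 2.1.** Outside the range of Corollary 2.4 our bounds are not sharp.

- If $\rho^2=n^{-\theta}$ with $2/3<\theta<1$, they place the critical value of $\mu^2/\log n$ between $2/3$ and $b_*(\theta)<2$.
- If $\rho$ is constant, thresholding succeeds for $s\ge(1+\varepsilon)\rho^{-1}\sqrt{2d\log\log n}$, while inner products require $s$ of order $\sqrt{d\log n}$. Theorem 2.3 gives the matching exponent $1/2$, for detection. It gives the same exponent whenever $\rho=n^{-o(1)}$.

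## 3 A Switching Expansion

This section states the technical result behind Theorem 2.2.

Introduce commuting variables $u_{ia},v_{ja}$, one for each entry of $X$ and $Y$. Let $\mathcal F$ be the algebra of complex polynomials in these variables, modulo monomials of degree greater than $D$. If $g\in\mathcal F$ has coefficients $g_\alpha$, set
$$\|g\|^2:=\sum_{|\alpha|\le D}\alpha!\,|g_\alpha|^2.$$

A *matching* is a set of pairs $(i,j)$, called edges, in which no row of $X$ and no row of $Y$ is repeated. We identify a permutation with its matching. Define
$$\Lambda(x):=\log(1-p+pe^x),\qquad A_a(M):=\rho\sum_{(i,j)\in M}u_{ia}v_{ja},\qquad W_M:=\exp\Big(\sum_{a=1}^d\Lambda(A_a(M))\Big).$$
The last expression is expanded as a power series in $\mathcal F$. Its constant term is one, so it is invertible.

**Theorem 3.1.** *Under the hypotheses of Theorem 2.2, there are elements $g_\pi,g'_\pi\in\mathcal F$, indexed by permutations, such that for uniform $\pi$,*
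$$\mathbb E[g_\pi W_\pi]=\mathbb E\big[\mathbf 1\{\pi(1)=1\}W_\pi\big],\qquad \mathbb E\|g_\pi\|^2\le Ce^{\mu^2}/n^2,\tag{3.1}$$
$$\mathbb E[g'_\pi W_\pi]=\mathbb E\big[(\Lambda'(A_1(\pi))-p)W_\pi\big],\qquad \mathbb E\|g'_\pi\|^2\le Cp^2.\tag{3.2}$$

The proof is in Appendix A. The obvious solution of (3.1) is $g_\pi=\mathbf 1\{\pi(1)=1\}$, but its squared norm has mean $1/n$, which is too large. We replace the rare event that an edge is present by the typical event that it is absent, using a switch with another edge. The switch produces corrections that involve new rows, and we treat those in the same way. The process converges when $D^{10}\delta$ is small.

## 4 Proofs

In the proofs of Theorems 2.1 and 2.5 we take $\pi$ to be the identity, which is no loss by equivariance.

### 4.1 Proof of Theorem 2.1

**Lemma 4.1.** *Let $K$ be a fixed nonzero $n\times n$ matrix, $A\subset[d]$ a nonempty set, and $w>0$. For either choice of sign, with probability at least $1-e^{-w}$,*
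$$\pm\Big(\sum_{a\in A}x_a^\top Ky_a-\rho\,|A\cap S|\operatorname{tr}K\Big)<(1+\rho)\Big(\sqrt{2w|A|}\,\|K\|_F+w\|K\|_{\rm op}\Big).$$

*Proof.* The vector $(x_a,y_a)_{a\in A}$ has covariance of norm at most $1+\rho$. The sum can therefore be written as $\zeta^\top H\zeta$, where $\zeta$ is standard Gaussian and $H$ is symmetric, with
$$\|H\|_F\le(1+\rho)\sqrt{|A|/2}\,\|K\|_F,\qquad \|H\|_{\rm op}\le(1+\rho)\|K\|_{\rm op}/2.$$
Diagonalizing $H$ gives
$$\log\mathbb Ee^{\pm\lambda(\zeta^\top H\zeta-\operatorname{tr}H)}\le\frac{\lambda^2\|H\|_F^2}{1-2\lambda\|H\|_{\rm op}},\qquad 0<\lambda<\frac1{2\|H\|_{\rm op}}.$$
The sub-gamma tail bound [2, Section 2.4] shows that a deviation of $2\|H\|_F\sqrt w+2\|H\|_{\rm op}w$ has probability at most $e^{-w}$. ∎

Take $A=\{a\}$ and $w=3\ell$. For large $n$ and any nonzero $K$ independent of $(x_a,y_a)$, we obtain
$$\mathbb P\Big(\big|x_a^\top Ky_a-\rho\sigma_a\operatorname{tr}K\big|\ge8\ell\|K\|_F\Big)\le2(nd)^{-3}.\tag{4.1}$$

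*Proof of Theorem 2.1.* The matrix $K^{(a,m)}$ is independent of $(x_a,y_a)$ and has Frobenius norm $\sqrt m$. By (4.1) and a union bound over $(a,m)$, with probability tending to one, $\hat S\subset S$, and $\hat S$ contains every $a\in S$ for which
$$\rho\operatorname{tr}K^{(a,m)}\ge16\ell\sqrt m\quad\text{for some }m.\tag{4.2}$$
We show that (4.2) holds for all $a$ simultaneously.

*Choice of threshold.* Define
$$\kappa^2:=\min\{L,\,2(\log n-L)\},\qquad t_0^2:=2(L+\kappa^2),\qquad\mu_0:=t_0-\kappa,$$
with $\kappa,t_0>0$. Then $\mu_0^2=b_*(\theta)\log n$. Moreover $\sqrt L\le\mu_0\le t_0\le2\sqrt L$ and $\sqrt{\varepsilon L}\le\kappa\le\sqrt L$. Hence there is $\eta=\eta(\varepsilon)>0$ with
$$\kappa\ge2\eta\sqrt L,\qquad\mu\ge\mu_0+3\eta\sqrt L.$$
Set $t:=t_0+\eta\sqrt L$, and note that $L\to\infty$.

*False entries.* We have $\mathbb Ee^{\lambda G_{12}}=(1-\lambda^2/d)^{-d/2}$. Since $t^4=O(\log^2n)=o(d)$, the Chernoff bound with $\lambda=t-1$ gives, for large $n$,
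$$\mathbb P(G_{12}\ge t-1)\le e^{-(t-1)^2/2+o(1)}\le e^{-t_0^2/2}.$$
Let $N_0$ count the pairs $i\ne j$ with $G_{ij}\ge t-1$. By Markov's inequality, with probability tending to one,
$$N_0\le n^2e^{-t_0^2/2+\eta^2L/2}.\tag{4.3}$$

*True entries.* Given the first row of $X$, the entry $G_{11}$ is Gaussian with mean and variance
$$\frac\rho{\sqrt d}\sum_{a\in S}X_{1a}^2,\qquad\frac1d\sum_{a=1}^d(1-\rho^2\sigma_a)X_{1a}^2.$$
Since $s\to\infty$ and $s=o(d)$, these are $(1+o(1))\mu$ and $1+o(1)$ with probability tending to one. The level $t+1$ is then at most $\kappa-\frac32\eta\sqrt L$ standard deviations above the mean. The Gaussian tail lower bound gives, for large $n$,
$$\mathbb P(G_{11}\ge t+1)\ge e^{-(\kappa-\eta\sqrt L)^2/2}\ge e^{-\kappa^2/2+\eta^2L/2}.$$
The number $N_1$ of indices $i$ with $G_{ii}\ge t+1$ is binomial, and $ne^{-\kappa^2/2}\ge e^L\to\infty$. Thus, with probability tending to one,
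$$N_1\ge\tfrac12ne^{-\kappa^2/2+\eta^2L/2}.\tag{4.4}$$

By (4.3), (4.4) and $t_0^2/2-\kappa^2=L$, we have both $N_1\ge\frac14e^{L+\eta^2L/2}$ and $N_1^2\ge\frac14e^{L+\eta^2L/2}N_0$. Therefore
$$\frac{N_1^2}{N_0+N_1}\ge\frac18e^{L+\eta^2L/2}.\tag{4.5}$$

*Leaving out a coordinate.* With probability tending to one, $|X_{ia}Y_{ja}|\le\sqrt d$ for all $i,j,a$. On this event, at least $N_1$ diagonal entries and at most $N_0$ off-diagonal entries of $G^{(a)}$ are $\ge t$. Let $m$ be the total number of such entries. The left side of (4.5) increases in $N_1$ and decreases in $N_0$, so
$$\frac{\rho^2(\operatorname{tr}K^{(a,m)})^2}m\ge\frac18e^{\eta^2L/2}\log^2n\ge(16\ell)^2$$
for large $n$. This proves (4.2), and hence $\hat S=S$.

*Matching.* Observe that $\rho^2s=\mu^2d/s=\mu\rho\sqrt d$. Along a subsequence on which $\theta$ is bounded away from zero, $\mu^2d/s\gg\log n$. Along a subsequence on which $\theta\to0$, $\mu\rho\sqrt d$ exceeds a positive power of $n$. Hence $\rho^2s\gg\log n$, and Theorem 1.1 gives $\hat\pi=\pi$ with probability tending to one. ∎

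### 4.2 Proof of Theorems 2.2 and 2.3

*Proof of Theorem 2.2.* Let $\psi$ have degree at most $D$. For $g\in\mathcal F$, let $g(\partial)$ be the differential operator obtained by substituting $\partial/\partial X_{ia}$ for $u_{ia}$ and $\partial/\partial Y_{ja}$ for $v_{ja}$. Put $\langle g,\psi\rangle:=\mathbb E_{\mathbb Q}[g(\partial)\psi]$.

Given $(\pi,\sigma)$, the data are centered Gaussian with a covariance $\Gamma\succeq(1-\rho)I$. A polynomial $\varphi$ has Gaussian mean $(e^{\partial^\top\Gamma\partial/2}\varphi)(0)$. Consequently,
$$\mathbb E[g(\partial)\psi\mid\pi,\sigma]=\Big\langle g\,e^{\sum_a\sigma_aA_a(\pi)},\psi\Big\rangle.\tag{4.6}$$
Averaging over $\sigma$,
$$\mathbb E_\sigma e^{\sum_a\sigma_aA_a(\pi)}=W_\pi,\qquad \mathbb E_\sigma\Big[(\sigma_1-p)e^{\sum_a\sigma_aA_a(\pi)}\Big]=(\Lambda'(A_1(\pi))-p)W_\pi.$$
Together with (4.6) and Theorem 3.1, these identities give
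$$\mathbb E\big[\mathbf 1\{\pi(1)=1\}\psi\big]=\mathbb E[g_\pi(\partial)\psi],\qquad\mathbb E[(\sigma_1-p)\psi]=\mathbb E[g'_\pi(\partial)\psi].\tag{4.7}$$

Next, let $T_k:=\mathbb E[\nabla^k\psi\mid\pi,\sigma]$. The Hermite expansion of $\psi$ yields
$$\mathbb E[\psi^2\mid\pi,\sigma]=\sum_{k\le D}\frac{T_k\cdot\Gamma^{\otimes k}T_k}{k!}\ge(1-\rho)^D\sum_{|\alpha|\le D}\frac{\mathbb E[\partial^\alpha\psi\mid\pi,\sigma]^2}{\alpha!}.$$
For small $c$ we have $\rho D\le1/2$, so $(1-\rho)^D\ge1/2$. Applying Cauchy–Schwarz first over $\alpha$ and then over $(\pi,\sigma)$,
$$\big|\mathbb E[g_\pi(\partial)\psi]\big|^2\le2\,\mathbb E\|g_\pi\|^2\cdot\mathbb E\psi^2,$$
and likewise for $g'_\pi$. The two targets in (4.7) have second moments $1/n$ and $p(1-p)$, so the bounds follow from (3.1) and (3.2). Finally, $\delta\le1$ implies $e^{\mu^2}\le n^{2/3}$. ∎

*Proof of Theorem 2.3.* We count orbits of Hermite indices, as is standard for detection with a latent permutation [7, 17]. It suffices to take $D=\frac\varepsilon{10}\log d\cdot\log\log d$.

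Let $H_{\alpha,\beta}$, for $\alpha,\beta\in\mathbb N^{n\times d}$, be the orthonormal Hermite basis under $\mathbb Q$. The squared supremum equals $\sum_{|\alpha|+|\beta|\le D}(\mathbb EH_{\alpha,\beta})^2$. The mean $\mathbb EH_{\alpha,\beta}$ vanishes unless $\beta$ is a row permutation of $\alpha$. In that case it equals $\rho^{|\alpha|}p^k/N$, where $k$ is the number of nonzero columns of $\alpha$ and $N$ is the size of its orbit under row permutations. Each orbit therefore contributes $\rho^{2|\alpha|}p^{2k}$.

An orbit is determined by the multiset of its nonzero rows. Hence the squared supremum is at most
$$1+\sum_{k\ge1}(p^2d)^k\,m_k,$$
where $m_k$ counts the multisets of nonzero vectors in $\mathbb N^k$ whose entries sum to at most $D$. For $0<x<1$,
$$m_k\le x^{-D}\prod_{w\in\mathbb N^k\setminus\{0\}}(1-x^{|w|})^{-1}\le x^{-D}\exp\big((1-x)^{-k-1}\big).$$
Choose $1-x=e^{-y}$ with $y=\log D/(2k+2)$. Then $\log(1/x)\le1/y$. For large $d$ and all $k\ge1$,
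$$\log m_k\le\frac{4kD}{\log D}+\sqrt D\le\frac\varepsilon2k\log d.$$
Since $p^2d\le d^{-\varepsilon}$, the sum over $k$ is $o(1)$. ∎

### 4.3 Proofs for Section 2.3

*Proof of Corollary 2.4.* The assumptions give $L=(1+o(1))\log(1/\rho^2)$ and $\theta\le2/3+o(1)$. Hence $b_*(\theta)\log n=(1+o(1))\log(1/\rho^2)$, and the first claim follows from Theorem 2.1.

In the second case, $\mu^2\le(1-\varepsilon)\log(1/\rho^2)$ and $1/n\le\rho^3$. Thus $\delta\le(1+\mu)\rho^\varepsilon$, and $D^{10}\delta\to0$ for $D=\lfloor\rho^{-\varepsilon/11}\rfloor$. Theorem 2.2 applies. ∎

*Proof of Theorem 2.5.* Let $\tau=20$ in the first case and $\tau=3$ in the second. Put $k:=\lceil\tau\rho^{-2}\log n\rceil$, so that $k\le s-1$ for large $n$. For each $a$, maximize
$$V(A,\pi'):=\sum_{b\in A}\sum_iX_{ib}Y_{\pi'(i)b}$$
over all permutations $\pi'$ and all $A\subset[d]\setminus\{a\}$ of size $k$. This takes one linear assignment for each $A$. Let $K_a$ be the matrix of the maximizing permutation. It is independent of $(x_a,y_a)$.

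Apply Lemma 4.1 with $w=n\log n+k\log d+\ell$, and note that $w/(\rho^2nk)\le1/\tau+o(1)$. With probability tending to one, every pair $(A,\pi')$ satisfies
$$\frac{V(A,\pi')}{\rho nk}\le\frac{\operatorname{fix}(\pi')}n+(1+\rho)\Big(\sqrt{2/\tau}+\rho/\tau\Big)+o(1)\le\frac{\operatorname{fix}(\pi')}n+0.85,$$
where $\operatorname{fix}$ counts fixed points.

For each $a$, also fix one $k$-subset $A_a\subset S\setminus\{a\}$. Lemma 4.1 with $w=3\ell$ shows that $V(A_a,\mathrm{id})\ge(1-o(1))\rho nk$ for all $a$, with probability tending to one. Therefore $\operatorname{tr}K_a\ge n/10$ for all $a$.

Since $\rho\sqrt n\gg\ell$, inequality (4.1) shows that $\{a:x_a^\top K_ay_a\ge8\ell\sqrt n\}=S$ with probability tending to one. Theorem 1.1 then gives the matching. ∎

## References

[1] N. Alon and J. H. Spencer. *The Probabilistic Method*, 4th ed. Wiley, 2016.

[2] S. Boucheron, G. Lugosi and P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.

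[3] S. Chen, S. Jiang, Z. Ma, G. P. Nolan and B. Zhu. One-way matching of datasets with low rank signals. arXiv:2204.13858, 2022.

[4] O. E. Dai, D. Cullina and N. Kiyavash. Database alignment with Gaussian features. *AISTATS*, 2019.

[5] O. E. Dai, D. Cullina and N. Kiyavash. Gaussian database alignment and Gaussian planted matching. arXiv:2307.02459, 2023.

[6] Y. Deshpande and A. Montanari. Sparse PCA via covariance thresholding. *J. Mach. Learn. Res.* 17, 2016.

[7] J. Ding, H. Du and Z. Li. Low-degree hardness of detection for correlated Erdős–Rényi graphs. arXiv:2311.15931, 2023.

[8] J. Ding and Z. Li. A polynomial time iterative algorithm for matching Gaussian matrices with non-vanishing correlation. arXiv:2212.13677, 2022.

[9] D. Donoho and J. Jin. Higher criticism for detecting sparse heterogeneous mixtures. *Ann. Statist.* 32, 2004.

[10] B. Even, C. Giraud and N. Verzelen. Computational barriers for permutation-based problems, and cumulants of weakly dependent random variables. Preprint, 2025.

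[11] M. J. Feldman, T. Misiakiewicz and E. Romanov. Sparse PCA: phase transitions in the critical regime. arXiv:2412.21038, 2024.

[12] S. Gong, Y. Wu and J. Xu. The broken-sample problem revisited II: detecting hidden linear dependencies. arXiv:2611.29186, 2026.

[13] D. Huang, A. Jiao, S. Li and Z. Li. Graph matching in random geometric graphs I: efficient algorithms. arXiv:2610.16675, 2026.

[14] R. Krauthgamer, B. Nadler and D. Vilenchik. Do semidefinite relaxations solve sparse PCA up to the information limit? *Ann. Statist.* 43, 2015.

[15] D. Kunisky and J. Niles-Weed. Strong recovery of geometric planted matchings. *SODA*, 2022.

[16] D. Kunisky, A. S. Wein and A. S. Bandeira. Notes on computational hardness of hypothesis testing: predictions using the low-degree likelihood ratio. arXiv:1907.11636, 2019.

[17] Z. Li. A computational transition for detecting multivariate shuffled linear regression by low-degree polynomials. arXiv:2504.03097, 2025.

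[18] X. Niu, T. Schramm and J. Xu. High-dimensional Procrustes matching via tree counts. arXiv:2607.08538, 2026.

[19] T. Schramm and A. S. Wein. Computational barriers to estimation from low-degree polynomials. *Ann. Statist.* 50, 2022.

[20] Y. Sohn and A. S. Wein. Sharp phase transitions in estimation with low-degree polynomials. *STOC*, 2025.

## Appendix A. Proof of Theorem 3.1

Let $z_0:=\big(18(1+\mu)\rho D^6\big)^{-1}$. For small enough $c$, the hypothesis $D^{10}\delta\le c$ implies
$$D^2\le n/2,\qquad z_0\ge1,\qquad4(1+\mu)^2\rho^2D\le1.\tag{A.1}$$

A *window* $R=(I,J)$ consists of a set $I$ of rows of $X$ and a set $J$ of rows of $Y$. We regard it as a set of $|I|+|J|$ rows. An edge is *inside* $R$ if it lies in $I\times J$, and $M\cap R$ denotes the edges of $M$ inside $R$. For $g\in\mathcal F$, let $g|_R$ be obtained by setting to zero the variables of all rows outside $R$. Thus $W_M|_R=W_{M\cap R}$.

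If $|R|\le D+2$, every matching $M$ inside $R$ has at most $D$ edges, and
$$\mathbb P(\pi\cap R=\emptyset)\ge1-D^2/n\ge\tfrac12,\qquad\mathbb P(\pi\cap R=M)\le(2/n)^{|M|}.\tag{A.2}$$
Whenever the conditioning event has positive probability, define
$$Z(R,M):=\mathbb E[W_\pi\mid\pi\cap R=M]\,/\,W_M.$$

### A.1 Switching

Fix $R=(I,J)$ with $|R|\le D+2$ and a matching $M$ inside $R$. Suppose $\pi\cap R=\emptyset$. We use the switch familiar from the study of random permutations (see [1, Section 5.6]). For each $(i,j)\in M$, let $(i,j')$ and $(i',j)$ be the edges of $\pi$ at $i$ and $j$, and replace them by $(i,j)$ and $(i',j')$. Call the resulting permutation $\pi^M$.

Since $i'\notin I$ and $j'\notin J$, these switches are disjoint and $\pi^M\cap R=M$. The map $\pi\mapsto\pi^M$ commutes with relabelings of the rows outside $R$. Those relabelings act transitively on $\{\pi:\pi\cap R=M\}$. Hence, if $\pi$ is uniform subject to $\pi\cap R=\emptyset$, then $\pi^M$ is uniform subject to $\pi^M\cap R=M$.

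Define
$$\Xi:=\frac{W_{\pi^M}}{W_\pi W_M},\qquad\text{so that }\ \Xi|_R=1.$$
For $R'\supset R$, let $\Xi^{R'}$ collect the monomials of $\Xi$ whose set of rows outside $R$ is exactly $R'\setminus R$. By inclusion–exclusion,
$$\Xi^{R'}=\sum_{R\subset R''\subset R'}(-1)^{|R'|-|R''|}\,\Xi|_{R''}.\tag{A.3}$$

Put $M':=\pi\cap R'$. The matching $M^+:=\pi^M\cap R'$ consists of

- the edges of $M$;
- the edges of $M'$ that meet no edge of $M$;
- one edge $(i',j')$ for each $(i,j)\in M$ such that both $(i,j')$ and $(i',j)$ belong to $M'$.

Thus $\Xi^{R'}$ depends on $\pi$ only through $M'$, and we write it as $\Xi^{R'}(M,M')$. If some row of $R'\setminus R$ is not covered by $M'$, then it is not covered by $M^+$ either, and $\Xi^{R'}=0$.

**Lemma A.1.** *We have*
$$Z(R,M)=Z(R,\emptyset)+\sum_{R'\supsetneq R}\sum_{M'}\mathbb P(\pi\cap R'=M'\mid\pi\cap R=\emptyset)\;\Xi^{R'}(M,M')\,W_{M'}\,Z(R',M').$$
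*Here $M'$ ranges over the matchings inside $R'$ that have positive probability, have no edge inside $R$, and cover $R'\setminus R$.*

*Proof.* By the uniformity of $\pi^M$, we have $Z(R,M)=\mathbb E[\Xi W_\pi\mid\pi\cap R=\emptyset]$. Write $\Xi=1+\sum_{R'\supsetneq R}\Xi^{R'}$, and in each term condition on $\pi\cap R'$. ∎

### A.2 Construction of the Certificates

For (3.1), start from $R_0=(\{1\},\{1\})$ and $M_0=\{(1,1)\}$. The right side of the identity in (3.1) is $n^{-1}W_{M_0}Z(R_0,M_0)$. Apply Lemma A.1 repeatedly to the terms in its double sum. Each added row raises the minimal degree by at least one. Terms with more than $D$ added rows therefore vanish in $\mathcal F$, and the iteration stops.

The remaining terms are indexed by *chains*
$$\gamma=\big((R_0,M_0),\dots,(R_m,M_m)\big),\qquad R_0\subsetneq\dots\subsetneq R_m,\qquad r:=|R_m|-|R_0|\le D,$$
where $m\ge0$ and each step is as in Lemma A.1. Define
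$$P_\gamma:=\prod_{q=1}^m\mathbb P(\pi\cap R_q=M_q\mid\pi\cap R_{q-1}=\emptyset),\qquad Y_\gamma:=W_{M_0}\prod_{q=1}^m\Xi^{R_q}(M_{q-1},M_q)\,W_{M_q}.$$
Let $y_R$ be the sum of $P_\gamma Y_\gamma$ over the chains with $R_m=R$. We have shown that the right side of the identity in (3.1) equals $n^{-1}\sum_Ry_RZ(R,\emptyset)$. The identity is therefore satisfied by
$$g_\pi:=\frac1n\sum_Ry_R\,\frac{\mathbf 1\{\pi\cap R=\emptyset\}}{\mathbb P(\pi\cap R=\emptyset)}.\tag{A.4}$$
Every monomial of $y_R$ involves all rows of $R\setminus R_0$ and no row outside $R$. The $y_R$ are thus mutually orthogonal, and (A.2) gives
$$\mathbb E\|g_\pi\|^2\le\frac2{n^2}\sum_R\|y_R\|^2.\tag{A.5}$$

For (3.2), let $R_0$ and $M_0$ be empty, and put
$$\Theta:=\big(\Lambda'(A_1(\pi))-p\big)/p.$$
This element has no constant term. Decompose it into parts $\Theta^{R_1}$ according to the exact set of rows in each monomial. The part $\Theta^{R_1}$ depends only on $M_1=\pi\cap R_1$ and vanishes unless $M_1$ covers $R_1$. Conditioning gives
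$$\mathbb E[\Theta W_\pi]=\sum_{R_1\ne\emptyset}\sum_{M_1}\mathbb P(\pi\cap R_1=M_1)\,\Theta^{R_1}W_{M_1}Z(R_1,M_1).$$
Now iterate Lemma A.1 as before. The chains have $m\ge1$, and $\Theta^{R_1}$ replaces $\Xi^{R_1}$ in their first step. We obtain $g'_\pi$ from (A.4), with prefactor $p$ in place of $1/n$. Inequality (A.5) holds for it with $p^2$ in place of $1/n^2$.

### A.3 Norm Estimates

Let $[g]$ denote the operator norm of multiplication by $g$ on $(\mathcal F,\|\cdot\|)$. It is submultiplicative, and $\|g\|\le[g]$. If $g$ is homogeneous of degree $j$, then
$$[g]\le D^{j/2}\|g\|.\tag{A.6}$$
To see this, represent $g$ by a symmetric tensor $T$, so that $\|g\|^2=j!\,\|T\|_F^2$. Multiplication corresponds to symmetrizing a tensor product, and symmetrization is an orthogonal projection. So for $g'$ homogeneous of degree $j'\le D-j$,
$$\|gg'\|^2\le\binom{j+j'}j\|g\|^2\|g'\|^2\le D^j\|g\|^2\|g'\|^2.$$
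Products of different degrees are orthogonal, which proves (A.6).

Write $\Lambda(x)=px+\sum_{k\ge2}\lambda_kx^k$. On the complex disk $|x|\le1/3$ we have $|\Lambda(x)|\le p$, so Cauchy's estimate gives $|\lambda_k|\le p\,3^k$.

We introduce a complex parameter $z$ by replacing $\Lambda(x)$ with $\Lambda(zx)/z$. The value $z=1$ gives the original objects. Under this replacement,
$$\log W_M=h(M)+N_z(M),\qquad\Theta=\Theta_z(\pi),$$
where
$$h(M):=p\sum_aA_a(M),\qquad N_z(M):=\sum_{k\ge2}\lambda_kz^{k-1}\sum_aA_a(M)^k,\qquad\Theta_z(M):=\frac{\Lambda'(zA_1(M))-p}p.$$
The definitions of $A_a$ and $h$ make sense for any set of edges.

**Lemma A.2.**

1. *If $M$ is a matching with $|M|\le D$ and $|z|=z_0$, then $[N_z(M)]\le1$ and $[\Theta_z(M)]\le1$.*
2. *If $E$ is any set of at most $2D$ distinct edges, then $\|e^{h(E)}\|^2\le e^{(1+\mu^2)|E|}$.*

*Proof.* By (A.6), $[A_a(M)]\le\rho D^2$. For $k\ge1$ the elements $A_a(M)^k$, $a\in[d]$, are orthogonal, and they are homogeneous of degree $2k$. A second use of (A.6) gives $[\sum_aA_a(M)^k]\le\sqrt d\,(\rho D^3)^k$. Since $p\rho\sqrt d=\mu$,
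$$[N_z(M)]\le3\mu D^3\sum_{k\ge2}(3\rho D^3z_0)^{k-1}\le\frac\mu{1+\mu}\le1.$$
Similarly, $3\rho D^2z_0\le1/96$ gives
$$[\Theta_z(M)]\le3\sum_{k\ge2}k\,(3\rho D^2z_0)^{k-1}\le1.$$

For the second claim, let $\varsigma_i$ be the singular values of the $0/1$ matrix of $E$. Then $\sum_i\varsigma_i^2=|E|$. Removing the degree truncation only increases the norm. The norm is invariant under orthogonal changes of variables and is multiplicative over disjoint sets of variables. For two scalar variables $u,v$ and $|x|<1$, the untruncated series $e^{xuv}$ has squared norm $(1-x^2)^{-1}$. The singular value decomposition therefore gives
$$\|e^{h(E)}\|^2\le\prod_i(1-p^2\rho^2\varsigma_i^2)^{-d}.$$
By (A.1), $p^2\rho^2\varsigma_i^2\le2\rho^2D\le1/2$. Using $-\log(1-x)\le x+x^2$ on $[0,1/2]$, the logarithm of the product is at most
$$\mu^2|E|\,(1+2\rho^2D)\le(1+\mu^2)|E|.\qquad∎$$

### A.4 Summation over Chains

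Fix a chain from either construction. For $q\ge1$, each edge of $M_q$ has at least one endpoint in $R_q\setminus R_{q-1}$. Call it a *boundary* edge if it has exactly one such endpoint, and a *free* edge if it has two. Let $B$ and $F$ be the total numbers of boundary and free edges along the chain. Since $M_q$ covers $R_q\setminus R_{q-1}$, we have $r=B+2F$. By (A.2) and $m\le r$,
$$P_\gamma\le4^rn^{-B-F}.\tag{A.7}$$

**Lemma A.3.** *Every chain satisfies*
$$\|Y_\gamma\|^2\le C^{r+1}\,e^{\mu^2(|M_0|+3B/2+F)}\,\big((1+\mu)\rho D^6\big)^{2F}.$$

*Proof.* Let $Y_\gamma(z)$ be $Y_\gamma$ after the replacement of $\Lambda(x)$ by $\Lambda(zx)/z$. It is a polynomial in $z$ with values in $\mathcal F$.

*Step 1: $Y_\gamma(z)$ is divisible by $z^F$.* Consider step $q$, and let $M^+$ be the switched matching inside $R_q$. Every free edge of $M_q$ also belongs to $M^+$. Its rows occur in no other edge of $M_q$ or $M^+$, and in no edge of $M_{q-1}$. Let $\Phi_a$ be the part of $A_a(M_q)$ contributed by the free edges.

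The logarithm of $\Xi|_{R_q}$ is a linear combination, over $a\in[d]$ and $k\ge1$, of
$$z^{k-1}\big(A_a(M^+)^k-A_a(M_q)^k-A_a(M_{q-1})^k\big).$$
The term $\Phi_a^k$ cancels, so each remaining monomial contains at most $k-1$ factors from free edges. Hence, in the logarithm and therefore in $\Xi|_{R_q}$, a monomial with $j$ factors from free edges is divisible by $z^j$. The same is immediate for $\Theta_z$. Every monomial of $\Xi^{R_q}$, or of $\Theta^{R_1}$, involves all the free edges of its step. Multiplying over the steps proves the claim.

*Step 2: a bound on the circle $|z|=z_0$.* Expand every step by (A.3). This writes $Y_\gamma(z)$ as a signed sum of $2^r$ products. In each product, step $q$ contributes
$$\frac{W_{M^+\cap R''}\;W_{M_q}}{W_{M_{q-1}}\;W_{M_q\cap R''}}$$
for some window $R''$ with $R_{q-1}\subset R''\subset R_q$. The $h$-parts of these four factors combine to $h(E_q)$, where
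$$E_q:=\big((M^+\cap R'')\setminus M_{q-1}\big)\ \cup\ \big(M_q\setminus(M_q\cap R'')\big).$$
The union is disjoint, because the first set is inside $R''$ and no edge of the second is. The first step of the second construction instead contributes $\Theta_z(M_1\cap R'')W_{M_1}$, and there we put $E_1:=M_1$.

Every edge of $E_q$ is inside $R_q$ and not inside $R_{q-1}$. So the sets $M_0,E_1,\dots,E_m$ are pairwise disjoint, and we let $E$ be their union. An edge of $E_q$ either belongs to $M_q$ or is an edge $(i',j')$ created by a switch. Each created edge uses two boundary edges of $M_q$, and different created edges use different ones. Therefore
$$|E|\le|M_0|+\tfrac32B+F\le2D.$$

Each product thus equals $e^{h(E)}$ times at most $4r+1$ factors of the form $e^{\pm N_z(M)}$ or $\Theta_z(M)$. By Lemma A.2,
$$\max_{|z|=z_0}\|Y_\gamma(z)\|\le2^r\,e^{4r+1}\,e^{(1+\mu^2)(|M_0|+3B/2+F)/2}.$$

*Step 3.* Since $z_0\ge1$, the maximum principle applied to $z^{-F}Y_\gamma(z)$ gives
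$$\|Y_\gamma(1)\|\le z_0^{-F}\max_{|z|=z_0}\|Y_\gamma(z)\|.$$
Substituting the value of $z_0$ and the bound of Step 2 proves the lemma. ∎

*Proof of Theorem 3.1.* Combining (A.7), Lemma A.3 and $r=B+2F$, we find
$$n^r\|P_\gamma Y_\gamma\|^2\le C^{r+1}e^{\mu^2|M_0|}D^{6r}\Big(\frac{e^{3\mu^2/2}}n\Big)^B\Big((1+\mu)\rho\,e^{\mu^2/2}\Big)^{2F}\le C^{r+1}e^{\mu^2|M_0|}\,(D^6\delta)^r.$$

There are at most $(2n)^r$ windows $R\supset R_0$ with $r$ added rows. A chain ending at $R$ is determined by specifying, for each added row, the step at which it enters and its partner in the matching of that step. So at most $(2D^2)^r$ chains end at $R$. By the triangle inequality,
$$\sum_R\|y_R\|^2\le\sum_{r=0}^D(2n)^r(2D^2)^{2r}\max_{\gamma\text{ with }r\text{ added rows}}\|P_\gamma Y_\gamma\|^2\le Ce^{\mu^2|M_0|}\sum_{r\ge0}(CD^{10}\delta)^r.$$
For small enough $c$ the series is at most $2$. Inserting this into (A.5) with $|M_0|=1$ proves (3.1). The same bound with $|M_0|=0$ proves (3.2). ∎
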